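\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Spherical Capillary Water Waves without Symbolic Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Shao on nearly spherical water drops: the para-linearization formula for the Dirichlet-Neumann operator, and local well-posedness in $H^{s+1/2}\times H^s$ for every $s>3$. No symbolic calculus is used. Rotation invariance and one bound for the Hessian of the Hamiltonian yield a para-differential form of the system, together with an exact symmetrizer.
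\end{abstract}
\maketitle

\section{Introduction}
In \cite{Shao} (see also \cite{ShaoT,ShaoC}), Shao built a para-differential calculus on compact Lie groups and applied it to a water drop in zero gravity. He obtained a para-linearization of the Dirichlet-Neumann operator and a local well-posedness theorem at low regularity. In this paper we prove both theorems directly, using only spherical harmonics and classical estimates.

\subsection{The Water Drop System}
Let $\zeta$ be a small function on $\Sp$ and put $\rho=1+\zeta$. The drop is $\Omega=\{\varrho x:x\in\Sp,\ 0\le\varrho<\rho(x)\}$. The velocity potential $\Phi$ is harmonic in $\Omega$, with $\Phi(\rho(x)x)=\phi(x)$. We write $\nabla,\Delta$ for the gradient and Laplacian of $\Sp$, taken at fixed radius $\varrho$, and $\bar\nabla$ for the Euclidean gradient. The Dirichlet-Neumann operator is
$$
D[\zeta]\phi=\big(\partial_\varrho\Phi-\rho^{-2}\nabla\zeta\cdot\nabla\Phi\big)\big|_{\varrho=\rho}.
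$$
The boundary values of $\partial_\varrho\Phi$ and $\rho^{-2}\nabla\Phi$ are
\begin{equation}\label{bv}
\fb=\frac{\rho^2D[\zeta]\phi+\nabla\zeta\cdot\nabla\phi}{\rho^2+|\nabla\zeta|^2},
\qquad
\fv=\frac{\nabla\phi-\fb\nabla\zeta}{\rho^2}.
\end{equation}
With $H(\zeta)$ the sum of the principal curvatures of $\partial\Omega$, so that $H(0)=2$, the motion is governed by
\begin{equation}\label{EQ}\tag{EQ}
\left\{\begin{aligned}
\partial_t\zeta&=D[\zeta]\phi,\\
\partial_t\phi&=-\frac{|\nabla\phi|^2}{2\rho^2}
+\frac{\big(\rho^2D[\zeta]\phi+\nabla\zeta\cdot\nabla\phi\big)^2}{2\rho^2\big(\rho^2+|\nabla\zeta|^2\big)}-H(\zeta)+2.
\end{aligned}\right.
\end{equation}
The sign of the capillary term is the one that gives Rayleigh's frequencies $\sqrt{l(l-1)(l+2)}$, as in \cite{Shao}. We need not normalize the volume, the center of mass or the mean of $\phi$.

\subsection{Main Results}
The para-differential operators below are defined in (\ref{T}). Our first result is the formula of \cite[Theorem 1.1]{Shao}.

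\begin{theorem}\label{Thm1}
Let $s>3$, and let $\eps=\|\zeta\|_{H^{s+1/2}}+\|\phi\|_{H^s}$ be sufficiently small. Then
$$
D[\zeta]\phi=T_\lambda(\phi-T_\fb\zeta)-T_\fv\cdot\nabla\zeta+f_1,
\qquad \|f_1\|_{H^{s+1/2}}\lesssim\eps^2.
$$
The symbol $\lambda=\lambda^{(1)}+\lambda^{(0)}$ is given explicitly by (\ref{lambda}). Here
$$
\lambda^{(1)}(x,l)=\rho^{-2}\sqrt{\beta_2(x,l)^2+(\rho^2+|\nabla\zeta|^2)\,l(l+1)},
$$
$\beta_2$ is the symbol of $\nabla\zeta\cdot\nabla$, and $\lambda^{(0)}$ is bounded in $(x,l)$. For $\sigma>1$, the operator $T_\lambda-D[0]$ has norm $O(\eps)$ from $H^\sigma$ to $H^{\sigma-1}$.
\end{theorem}

Shao states the formula after lifting it to $\mathrm{SU}(2)$; the two formulations are compared after (\ref{T}). The principal symbol is the same as his. The term $\lambda^{(0)}$ printed in \cite{Shao} needs a correction: at $\zeta=0$ it gives $\lambda=\sqrt{l(l+1)}$, whereas the quadratic bound forces $\lambda=l$. There is no real freedom here, since the formula itself determines $T_\lambda$ modulo operators from $H^s$ to $H^{s+1/2}$.

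The next theorem puts the whole system in para-differential form. Set
\begin{equation}\label{u}
\Lambda=\big(\tfrac14-\Delta\big)^{1/2},\quad h=\tfrac13(\rho^3-1),\quad
u=(\Lambda h,\Lambda^{1/2}\phi),\quad
\J=\Lambda^{3/2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
and let $Q$ be $9$ times the projection onto spherical harmonics of degree at most $1$. For small data, $\|u\|_{H^{s-1/2}}\simeq\|\zeta\|_{H^{s+1/2}}+\|\phi\|_{H^s}$.

\begin{theorem}\label{Thm2}
Let $s>3$, $r=s-\frac12$ and $\delta=\min(\frac14,\frac{s-3}{2})$. For $u$ small in $H^r$, the system (\ref{EQ}) is equivalent to
$$
\partial_tu=\J M(u)u-\J Qu+f_2(u),\qquad \|f_2(u)\|_{H^{r+\delta}}\lesssim\|u\|_{H^r}^2.
$$
The operator $M(u)$, defined in (\ref{M}), is self-adjoint on $L^2$, and $M(0)$ is a bounded multiplier with $M(0)\ge\frac12$. For every real $\sigma$, the map $u\mapsto M(u)$ is Lipschitz from a ball of $H^{1+\delta}$ to $\mathcal{L}(H^\sigma)$.
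\end{theorem}

Thus $\J M(u)$ is exactly skew-adjoint for the inner product $\langle M(u)\,\cdot,\cdot\rangle$. Theorem \ref{Thm2} takes the place of \cite[Theorem 1.2]{Shao}, the symmetrization through which Shao passes to the Cauchy problem. It is a different statement, and we do not reprove his block form with the symbols $p,q,\gamma$. It leads to the same conclusion, \cite[Theorem 1.3]{Shao}, to which we add continuous dependence.

\begin{theorem}\label{Thm3}
Let $s>3$ and $T>0$. For all sufficiently small initial data in $H^{s+1/2}\times H^s$, the system (\ref{EQ}) has a unique solution
$$
(\zeta,\phi)\in C\big([0,T];H^{s+1/2}\times H^s\big)\cap C^1\big([0,T];H^{s-1}\times H^{s-3/2}\big).
$$
The solution depends continuously on the data.
\end{theorem}

\subsection{Previous Approaches}
Well-posedness for smoother data is due to Beyer and G\"unther \cite{BG}, who used the Hamiltonian structure; see also Coutand and Shkoller \cite{CS}. The range $s>3$ was reached for a nearly flat surface by Alazard, Burq and Zuily \cite{ABZ}, building on Alazard and M\'etivier \cite{AM} and on the good unknown of Alinhac \cite{Ali}. Shao follows their scheme. It requires composition, adjoint and commutator formulas beyond the principal symbol, a para-differential factorization of the Laplacian, and Lipschitz bounds for the remainders in weaker norms. On the sphere, this calculus must first be constructed for matrix-valued symbols.

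More recently, Baldi, Julin and La Manna \cite{BJL1,BJL2} proved analyticity and tame estimates for $D[\zeta]$. Shatah and Zeng \cite{SZ} gave an abstract local theory which covers capillary waves. It uses state-dependent energy forms on the domains of integer powers of the linearized operator.

\subsection{Explanation of the Method}
The proof rests on one estimate. The Hessian $A(u)$ of the Hamiltonian is bounded on $L^2$ and depends smoothly on $u\in H^{1+\delta}$ (Section \ref{S3}). Rotation invariance turns this into bounds of all orders when $u$ has bounded frequency, and a telescoping sum then para-linearizes the equation (Section \ref{S2}). Since a Hessian is symmetric, the resulting operator is its own symmetrizer (Section \ref{S5}). The transport term stays inside $M(u)$, so it never has to be commuted with anything. The energy estimate needs only $\partial_tu\in H^{1+\delta}$, which is the condition $s>3$ (Section \ref{S6}). Section \ref{S4} identifies the symbol $\lambda$ by the chain rule and Green's formula. It is not needed for Theorem \ref{Thm3}.

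Several ingredients are borrowed. The telescoping sum is Meyer's proof \cite{Mey} of Bony's theorem, applied here to a non-local map. Differentiating an invariance to obtain higher estimates is a device of G\"unther and Prokert \cite{GP,Pro}. Energies built from powers of the generator follow Kato \cite{Kato}, and are close to those of \cite{SZ}. The flattening by harmonic extension is used in \cite{BJL2}. The shape derivative (\ref{shape}) is the spherical form \cite{BJL1} of Lannes' formula \cite{Lan}, and Lemma \ref{Layer} uses the classical boundary layer parametrix.

\section{Preliminary: Dyadic Analysis and Rotation Invariance}\label{S2}
\subsection{Notation and Standard Facts}
We fix $s,r,\delta$ as in Theorem \ref{Thm2} and put $a=1+\delta$. Then $r-a\ge\frac32+\delta$.

Let $\mathcal{E}_l$ be the space of spherical harmonics of degree $l$. We write $\Pi^{(l)}$ for the projection onto it, and $\Pi_n=\sum_{l\le n}\Pi^{(l)}$. The operator $\Lambda$ equals $l+\frac12$ on $\mathcal{E}_l$. Put $\|f\|_\sigma=\|\Lambda^\sigma f\|_{L^2}$ and $\|f\|=\|f\|_0$. The rotation fields $X_1,X_2,X_3$ about the coordinate axes are skew-adjoint, preserve $\mathcal{E}_l$, and have norm $l$ there. Moreover
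$$
\Delta=\sum_jX_j^2,\qquad \nabla f\cdot\nabla g=\sum_jX_jf\,X_jg.
$$
We identify $\nabla f$ with $(X_jf)_j$, and write $X^\alpha$ for a product of $|\alpha|$ of these fields. For $k\ge0$ we use the rescaled norms
$$
\|f\|_{k,\sigma}=\|(1+2^{-k}\Lambda)^\sigma f\|.
$$
For an integer $N\geq0$ we have $\|f\|_{k,N}\simeq\sum_{|\alpha|\le N}2^{-k|\alpha|}\|X^\alpha f\|$, uniformly in $k$.

Besides Sobolev embeddings, interpolation and Schauder estimates, we quote the following classical facts. Here $\mathbb{B}$ is the unit ball of $\mathbb{R}^3$.
\begin{itemize}
\item (F1) For $\sigma>1$, $H^\sigma(\Sp)$ is an algebra, composition with a smooth function is a smooth map on it, and Moser's tame product and composition estimates hold. Multiplication by an element of $H^a$ is bounded on $H^\sigma$ for $|\sigma|\le1$. See \cite{Tay}.
\item (F2) For $\sigma\ge\frac12$, harmonic extension $f\mapsto\tilde f$ maps $H^\sigma(\Sp)$ boundedly to $H^{\sigma+1/2}(\mathbb{B})$. See \cite{Tay}.
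\item (F3) The orthogonal projection $\cP$ of $L^2(\mathbb{B};\mathbb{R}^3)$ onto $\bar\nabla H^1_0(\mathbb{B})$ is bounded on $L^6$. This is the $W^{1,6}$ estimate for the Dirichlet Laplacian of the ball; see \cite{JK}.
\item (F4) A product of spherical harmonics of degrees $l,l'$ contains only degrees between $|l-l'|$ and $l+l'$.
\end{itemize}

Fix a smooth non-increasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $S_k=\chi(2^{-k}\sqrt{-\Delta})$ for $k\in\mathbb{Z}$, and $P_0=S_0$, $P_k=S_k-S_{k-1}$ for $k\ge1$. For $k\le0$, $S_k$ takes the mean value. For the unknowns $u,\zeta,\phi$ we abbreviate $u_k=S_ku$ when $k\ge0$, and set $u_{-1}=0$.

A \emph{symbol} is a family $\varsigma(x,l)\in\mathrm{End}(\mathcal{E}_l)$, for example a scalar function of $x$. We define
\begin{equation}\label{T}
\Op(\varsigma)f(x)=\sum_l\big(\varsigma(x,l)\Pi^{(l)}f\big)(x),
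\qquad
T_\varsigma=\sum_{k\ge0}\Op(S_{k-10}\varsigma)P_k,
\end{equation}
where $S_{k-10}$ acts on the variable $x$. Also $T_\fv\cdot\nabla=\sum_jT_{\fv^j}X_j$. Under the Hopf map, the $X_j$ lift to the left-invariant fields on $\mathrm{SU}(2)$ used in \cite{Shao}. A function of $\Delta$ and the $X_j$ lifts to the same function of their lifts. Thus (\ref{T}) is Shao's quantization acting on lifted functions, with a dyadic choice of the cut-off.

\begin{lemma}\label{Sum}
If $0<\sigma<N$, then $\|\sum_kg_k\|_\sigma^2\lesssim\sum_k4^{k\sigma}\|g_k\|_{k,N}^2$.
\end{lemma}
\begin{proof}
We have $2^{j\sigma}\|P_jg_k\|\lesssim\min\big(2^{\sigma(j-k)},2^{(N-\sigma)(k-j)}\big)\,2^{k\sigma}\|g_k\|_{k,N}$. Sum over $k$ and apply Young's inequality.
\end{proof}

For a function $c$ we have $\|X^\alpha S_{k-10}c\|_{L^\infty}\lesssim2^{k|\alpha|}\|c\|_a$. Hence
\begin{equation}\label{paraprod}
\|S_{k-10}c\cdot P_kf\|_{k,N}\lesssim\|c\|_a\|P_kf\|,
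\qquad
\|T_cf\|_\sigma\lesssim\|c\|_a\|f\|_\sigma\quad(\sigma>0).
\end{equation}

\subsection{Para-linearization of Equivariant Maps}
Let $\fB$ be an open ball centered at $0$ in $H^a(\Sp;\mathbb{R}^2)$. It is preserved by rotations and by the $S_k$.

\begin{definition}
A smooth map $F$ from $\fB$ to $L^2(\Sp;\mathbb{R}^d)$ is \emph{regular} if the following hold.
\begin{itemize}
\item $F(0)=0$, and $F(u\circ O)=F(u)\circ O$ for all $O\in\mathrm{SO}(3)$.
\item The differential $A(u)=F'(u)$ extends to a bounded operator on $L^2$. The map $A:\fB\to\mathcal{L}(L^2)$ is smooth, and it is bounded together with each of its derivatives.
\end{itemize}
\end{definition}

\begin{lemma}\label{Rot}
Let $F$ be regular, and let $u,u'\in\fB$ contain only degrees $l\le2^k$. For every integer $N\ge0$,
$$
\|A(u)g\|_{k,N}\lesssim_N\|g\|_{k,N},\qquad
\|(A(u)-A(u'))g\|_{k,N}\lesssim_N\|u-u'\|_a\|g\|_{k,N}.
$$
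\end{lemma}
\begin{proof}
We have $(A(u)g)\circ O=A(u\circ O)(g\circ O)$. Differentiating in $O$ gives
$$
X_j(A(u)g)=A'(u)[X_ju]\,g+A(u)X_jg.
$$
By further differentiation, $X^\alpha(A(u)g)$ is a finite sum of terms
$$
A^{(n)}(u)[X^{\alpha_1}u,\dots,X^{\alpha_n}u]\,X^{\alpha_0}g,\qquad|\alpha_0|+\dots+|\alpha_n|=|\alpha|.
$$
On degrees $l\le2^k$, each $X_j$ has norm at most $2^k$ in $H^a$. So the operator acting on $X^{\alpha_0}g$ has $\mathcal{L}(L^2)$ norm $O(2^{k(|\alpha|-|\alpha_0|)})$. Its Lipschitz constant in $u\in H^a$ obeys the same bound.
\end{proof}

\begin{proposition}\label{Para}
Let $F$ be regular, $\nu\ge a$ and $u\in\fB\cap H^\nu$.

(1) For $0<\sigma\le\nu$ and $k\ge-1$, we have $\|F(u)-F(u_k)\|_\sigma\lesssim2^{-k(\nu-\sigma)}\|u\|_\nu$. In particular, $\|F(u)\|_\nu\lesssim\|u\|_\nu$.

(2) We have $\big\|F(u)-\sum_{k\ge0}A(u_k)P_ku\big\|_{2\nu-a}\lesssim\|u\|_\nu^2$.
\end{proposition}
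\begin{proof}
Since $u_j\to u$ in $H^a$, we have, with convergence in $L^2$,
$$
F(u)-F(u_k)=\sum_{j>k}g_j,\qquad
g_j=F(u_j)-F(u_{j-1})=\int_0^1A(u_{j-1}+\theta P_ju)P_ju\,d\theta.
$$
Lemma \ref{Rot} gives $\|g_j\|_{j,N}\lesssim\|P_ju\|$ and
$$
\|g_j-A(u_j)P_ju\|_{j,N}\lesssim\|P_ju\|_a\|P_ju\|\lesssim2^{-j(\nu-a)}\|u\|_\nu\|P_ju\|.
$$
Both claims now follow from Lemma \ref{Sum}.
\end{proof}

\section{The Hamiltonian and Its Hessian}\label{S3}
Consider the energy
$$
\mathbf{H}(h,\phi)=\mathbf{K}+\mathrm{Area}(\partial\Omega)-2\,\mathrm{Vol}(\Omega),\qquad
\mathbf{K}=\frac12\int_\Omega|\bar\nabla\Phi|^2.
$$
We recall why (\ref{EQ}) is Hamiltonian \cite{Zak,BG,BJL1}. Let $d\mu$ be the area element of $\Sp$. Under a variation $(\dot h,\dot\phi)$, the boundary sweeps the volume $\dot h\,d\mu=\rho^2\dot\zeta\,d\mu$. The variation of $\Phi$ is harmonic, with boundary value $\dot\phi-\fb\dot\zeta$. The flux of $\bar\nabla\Phi$ through the boundary is $\rho^2D[\zeta]\phi\,d\mu$. Green's formula therefore gives
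$$
\partial_\phi\mathbf{H}=\rho^2D[\zeta]\phi,\qquad
\partial_h\mathbf{H}=\tfrac12\big(\fb^2+\rho^2|\fv|^2\big)-\fb D[\zeta]\phi+H(\zeta)-2.
$$
This holds for smooth data. By Schauder estimates and Proposition \ref{Hess} below, it extends by continuity to small data in $H^{s+1/2}\times H^s$. Substituting (\ref{bv}), we see that (\ref{EQ}) reads $\partial_th=\partial_\phi\mathbf{H}$, $\partial_t\phi=-\partial_h\mathbf{H}$. From now on, $F$ denotes the $L^2$ gradient of $\mathbf{H}$ with respect to the variable $u$ of (\ref{u}), and $A=F'$. The system becomes
\begin{equation}\label{Ham}
\partial_tu=\J F(u).
\end{equation}

\begin{proposition}\label{Hess}
If $\fB$ is small enough, then $F$ is regular on $\fB$, and $A(u)$ is self-adjoint on $L^2$.
\end{proposition}
\begin{proof}
We show that $\mathbf{H}$ is smooth near $0$ in $H^{a+1}\times H^{a+1/2}$, and that its Hessian is a bounded quadratic form on $H^1\times H^{1/2}$, depending smoothly on $(h,\phi)$ with bounded derivatives. This suffices. Indeed, the form then defines a self-adjoint $A(u)$. Since $0$ is a critical point, $F(u)=\int_0^1A(\theta u)u\,d\theta$. Finally, $\mathbf{H}$ is rotation invariant.

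The area and the volume are integrals of smooth functions of $(h,\nabla h)$, and $H^{a+1}\subset C^1$. So the claim is immediate for these terms.

For $\mathbf{K}$, note that $\tilde h\in H^{a+3/2}(\mathbb{B})\subset C^1(\bar{\mathbb{B}})$. Hence $\kappa(y)=(1+3\tilde h(y))^{1/3}y$ is a $C^1$ diffeomorphism of $\bar{\mathbb{B}}$ onto $\bar\Omega$. Write
$$
I+m=(\det d\kappa)(d\kappa)^{-1}(d\kappa)^{-\top}.
$$
The symmetric matrix $m$ is a smooth function of $(y,\tilde h,\bar\nabla\tilde h)$, and is small in $L^\infty$. Put $Y=\bar\nabla\tilde\phi$ and $Z=\bar\nabla(\Phi\circ\kappa)$. The Dirichlet problem says that $Z-Y$ lies in the range of $\cP$ and that $\cP(I+m)Z=0$. Since $\cP Y=0$, we get
$$
Z=RY,\qquad R=(I+\cP m)^{-1},\qquad
2\mathbf{K}=\langle(I+m)Z,Y\rangle=\langle(I+mR)Y,Y\rangle.
$$
By (F3) and the Neumann series, $R$ is a smooth function of $m\in L^\infty$, with values in $\mathcal{L}(L^2)$ and in $\mathcal{L}(L^6)$. Also $Y\in H^1(\mathbb{B})\subset L^6$. Thus $\mathbf{K}$ is smooth, and $Z$ is smooth with values in $L^6$.

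Let dots denote derivatives along a line in the direction $(\dot h,\dot\phi)$. The operator $mR$ is symmetric, with derivative $R^*\dot mR$, and $\dot Z=R\dot Y-R\cP\dot mZ$. Therefore
$$
\ddot{\mathbf{K}}=\tfrac12\langle\ddot mZ,Z\rangle-\langle\dot mZ,R\cP\dot mZ\rangle
+2\langle\dot mZ,R\dot Y\rangle+\langle(I+mR)\dot Y,\dot Y\rangle.
$$
By (F2) and $H^{3/2}(\mathbb{B})\subset W^{1,3}(\mathbb{B})$,
$$
\|\dot m\|_{L^3}\lesssim\|\dot h\|_1,\qquad
\|\ddot m\|_{L^{3/2}}\lesssim\|\dot h\|_1^2,\qquad
\|\dot Y\|_{L^2}\lesssim\|\dot\phi\|_{1/2}.
$$
Since $Z\in L^6$, H\"older's inequality bounds all four terms. The point $(h,\phi)$ enters only through $Z$, $R$, $m$ and the $L^\infty$ coefficients of $\dot m,\ddot m$. All of these are smooth in $(h,\phi)$ with bounded derivatives, which proves the claim.
\end{proof}

\begin{corollary}\label{DNreg}
The map $(\Lambda\zeta,\Lambda^{1/2}\phi)\mapsto\Lambda^{-1/2}D[\zeta]\phi$ is regular on a small ball of $H^a$.
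\end{corollary}
\begin{proof}
Put $G=\partial_\phi\mathbf{H}$, so that $\Lambda^{-1/2}G$ is the second component of $F$. Equivariance gives $X_jF(u)=A(u)X_ju$, first for smooth $u$ and then by density. Hence $F$ is smooth with values in $H^1$, and $G$ with values in $H^{1/2}\subset L^4$, both with bounded derivatives. The differential of $D[\zeta]\phi=\rho^{-2}G$ is
$$
(\dot\zeta,\dot\phi)\mapsto\rho^{-2}G'(\rho^2\dot\zeta,\dot\phi)-2\rho^{-3}G\dot\zeta.
$$
By Proposition \ref{Hess}, (F1) and $H^1\subset L^4$, it maps $H^1\times H^{1/2}$ to $H^{-1/2}$, with the required smoothness.
\end{proof}

\section{Para-linearization of the Dirichlet-Neumann Operator}\label{S4}
In this section $\eps$ is as in Theorem \ref{Thm1}, and $f\equiv g$ means $\|f-g\|_{s+1/2}\lesssim\eps^2$. We call a sequence $(g_k)$ \emph{negligible} if
$$
\|g_k\|_{k,-1/2}\lesssim2^{-k(s+1/2+\delta)}\eps^2,\qquad
\|g_k\|_{k,N}\lesssim_N2^{Ck}\eps^2\quad\text{for all }N,
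$$
with $C$ independent of $N$. Interpolating with $N$ large gives
$$
\|g_k\|_{s+1/2}\le2^{k(s+1/2)}\|g_k\|_{k,s+1/2}\lesssim2^{-k\delta/2}\eps^2.
$$
So a negligible sequence satisfies $\sum_kg_k\equiv0$.

\subsection{The Good Unknown}
By Corollary \ref{DNreg}, the results of Section \ref{S2} apply to $D$. Proposition \ref{Para}(1) gives, for $0\le\sigma\le s-1$ and $N\ge1$,
\begin{equation}\label{rate}
\|D[\zeta]\phi-D[\zeta_k]\phi_k\|_\sigma\lesssim2^{-k(s-1-\sigma)}\eps,\qquad
\|D[\zeta_k]\phi_k\|_N\lesssim2^{k(N+1)}\eps.
\end{equation}
Lemma \ref{Rot}, applied at the points $(\Lambda\zeta_k,0)$ and $0$, gives for integers $N\ge0$
\begin{equation}\label{Dk}
\|D[\zeta_k]g\|_{k,N-1/2}\lesssim2^k\|g\|_{k,N+1/2},\qquad
\|(D[\zeta_k]-D[0])g\|_{k,N-1/2}\lesssim\eps2^k\|g\|_{k,N+1/2}.
\end{equation}

We next differentiate $\rho^2D[\zeta]\phi=(\varrho^2\partial_\varrho\Phi-\nabla\zeta\cdot\nabla\Phi)|_{\varrho=\rho}$ at smooth data. The derivative is
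$$
\rho^2D[\zeta](\dot\phi-\fb\dot\zeta)-\rho^2\fv\cdot\nabla\dot\zeta
+\big(\partial_\varrho(\varrho^2\partial_\varrho\Phi)-\nabla\zeta\cdot\nabla\partial_\varrho\Phi\big)\big|_{\varrho=\rho}\,\dot\zeta.
$$
Since $\partial_\varrho(\varrho^2\partial_\varrho\Phi)=-\Delta\Phi$, the last coefficient equals $-\operatorname{div}(\rho^2\fv)$. The differential of $D[\zeta]\phi$ is thus
\begin{equation}\label{shape}
D[\zeta](\dot\phi-\fb\dot\zeta)-\fv\cdot\nabla\dot\zeta-\fc\dot\zeta,\qquad
\fc=\rho^{-2}\operatorname{div}(\rho^2\fv)+2\rho^{-1}D[\zeta]\phi.
\end{equation}

\begin{proposition}\label{Good}
Let $w_k=P_k\phi-S_{k-10}\fb\cdot P_k\zeta$, so that $\sum_kw_k=\phi-T_\fb\zeta$. Then
$$
D[\zeta]\phi\equiv\sum_{k\ge0}D[\zeta_k]w_k-T_\fv\cdot\nabla\zeta.
$$
\end{proposition}
\begin{proof}
Let $\fb^{[k]},\fv^{[k]},\fc^{[k]}$ be the coefficients computed from $(\zeta_k,\phi_k)$. We apply Proposition \ref{Para}(2) with $\nu=r$. Since $2r-a-\frac12\ge s+\frac12$, it gives
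\begin{equation}\label{tele}
D[\zeta]\phi\equiv\sum_k\Big(D[\zeta_k]\big(P_k\phi-\fb^{[k]}P_k\zeta\big)-\fv^{[k]}\cdot\nabla P_k\zeta-\fc^{[k]}P_k\zeta\Big).
\end{equation}
By (\ref{bv}), (\ref{rate}) and (F1), we have $\|\fb\|_{s-1}+\|\fv\|_{s-1}+\|\fc\|_{s-2}\lesssim\eps$. Put
$$
e_k=\fb^{[k]}-S_{k-10}\fb,\qquad e'_k=\fv^{[k]}-S_{k-10}\fv,\qquad e''_k=\fc^{[k]}-S_{k-10}\fc.
$$
Use (\ref{rate}) with $\sigma=a$ and $\sigma=a+1$, together with $s-2-a\ge\delta$. We obtain
$$
\|e_k\|_a+\|e'_k\|_a+2^{-k}\|e''_k\|_a\lesssim2^{-k(1+\delta)}\eps.
$$
By the second bound in (\ref{rate}) and (F1), all three differences are $O(2^{k(N+2)}\eps)$ in $H^N$. Since $\|P_k\zeta\|\lesssim2^{-k(s+1/2)}\eps$, it follows from (F1) and (\ref{Dk}) that the sequences
$$
D[\zeta_k](e_kP_k\zeta),\qquad e'_k\cdot\nabla P_k\zeta,\qquad e''_kP_k\zeta
$$
are negligible. We may therefore replace the coefficients in (\ref{tele}) by $S_{k-10}\fb$, $S_{k-10}\fv$ and $S_{k-10}\fc$. Finally, $T_\fc\zeta\equiv0$ by (\ref{paraprod}).
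\end{proof}

\subsection{The Symbol}
Put $\eta=\log\rho$, $\tau_j=X_j\eta$ and $q_{ij}=X_j\tau_i$. We describe $\Omega\setminus\{0\}$ by the coordinates $(x,y)$ with $\varrho=e^{\eta(x)+y}$, $y<0$. Then $\varrho^2$ times the Euclidean Laplacian is
$$
L=\partial_y^2+\partial_y+\sum_j(X_j-\tau_j\partial_y)^2.
$$
The boundary operator that defines $D[\zeta]$ becomes
$$
\mathcal{N}U=\rho^{-1}\big((1+|\tau|^2)\partial_yU-\tau\cdot XU\big)\big|_{y=0}.
$$

Freeze $\tau$ at a small value $p\in\mathbb{C}^3$ and put $\beta=1+\sum_jp_j^2$. On $\mathcal{E}_l$, for $l\ge1$, consider
$$
L_p=\beta\partial_y^2+(1-2p\cdot X)\partial_y+\Delta=\beta(\partial_y-\mu_-)(\partial_y-\mu_+),
$$
where
$$
\mu_\pm=\beta^{-1}\big(p\cdot X-\tfrac12\pm\omega\big),\qquad
\omega=\sqrt{(p\cdot X-\tfrac12)^2-\beta\Delta}.
$$
The factorization is elementary, because $p\cdot X$ commutes with $\Delta$. The matrix under the root is $(l+\frac12)^2(I+O(|p|))$, and we define the root by the binomial series. Hence there is $p_0>0$, independent of $l$, such that $\mu_\pm$ are holomorphic for $\max_j|p_j|<3p_0$, with
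$$
\|\mu_+-l\|+\|\mu_-+l+1\|\le l/4.
$$
In particular, $\|e^{y\mu_+}\|$ and $\|e^{-y\mu_-}\|$ are at most $e^{3ly/4}$ for $y\le0$. Define
$$
K=e^{y\mu_+},\qquad C_{ij}=2(X_j-p_j\partial_y)\partial_{p_i}-\delta_{ij}\partial_y,
$$
$$
K_{ij}(y)=\frac1\beta\int_y^0e^{(y-t)\mu_+}\int_{-\infty}^te^{(t-t')\mu_-}(C_{ij}K)(t')\,dt'\,dt.
$$
Then $L_pK=0$, $K(0)=I$, $L_pK_{ij}=-C_{ij}K$ and $K_{ij}(0)=0$. By Cauchy's estimates, for $\max_j|p_j|\le2p_0$ and $n=0,1$,
\begin{equation}\label{Kest}
\|\partial_p^\alpha\partial_y^nK\|+l\,\|\partial_p^\alpha\partial_y^nK_{ij}\|\lesssim_\alpha l^ne^{ly/2}.
\end{equation}
We set $\lambda(x,0)=0$ and, for $l\ge1$,
\begin{equation}\label{lambda}
\lambda(x,l)=\frac1{\rho(x)}\Big[\omega-\frac12-\sum_{i,j}q_{ij}(x)\int_{-\infty}^0e^{-t\mu_-}(C_{ij}K)(t)\,dt\Big]_{p=\tau(x)}.
\end{equation}
The integral equals $-\beta\partial_yK_{ij}(0)$, so it is bounded in $l$. For real $p$, diagonalizing $p\cdot X$ shows that $\omega-\sqrt{(p\cdot X)^2-\beta\Delta}$ is bounded too. This gives the decomposition $\lambda=\lambda^{(1)}+\lambda^{(0)}$ of Theorem \ref{Thm1}. When $\zeta=0$ we have $\lambda=l$.

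\begin{lemma}\label{Layer}
Let $k\ge1$, and let $g$ contain only degrees $2^{k-3}\le l\le2^{k+1}$. Let $\lambda^{[k]}$ be the symbol (\ref{lambda}) computed from $\zeta_k$. Then
$$
\|D[\zeta_k]g-\Op(\lambda^{[k]})g\|_{k,-1/2}\lesssim\eps2^{-k(1/2+\delta)}\|g\|.
$$
\end{lemma}
\begin{proof}
In this proof, $\Omega,\rho,\tau,q,L,\mathcal{N}$ are computed from $\zeta_k$. Since $s\ge3+2\delta$, the embedding $H^{n+a}\subset C^n$ gives
\begin{equation}\label{qest}
\|\tau\|_{L^\infty}+\|q\|_{L^\infty}\lesssim\eps,\qquad
\|X^\alpha q\|_{L^\infty}\lesssim\eps2^{k(|\alpha|-1/2-\delta)}\quad(|\alpha|=1,2).
\end{equation}

\textbf{Step 1: an almost harmonic extension.} For a function $V(p,x,y)$, holomorphic in $p$, write $V^\tau(x,y)=V(\tau(x),x,y)$. We may assume $|\tau|\le p_0$. Expanding $V$ in powers of $p$ and using Cauchy's estimates, we get
\begin{equation}\label{subst}
\|V^\tau(\cdot,y)\|\le8\sup_{\max|p_j|\le2p_0}\|V(p,\cdot,y)\|.
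\end{equation}
The chain rule and the product rule give, for any function $c(x)$,
\begin{align*}
L(V^\tau)&=(L_pV)^\tau+\sum q_{ij}(C_{ij}V)^\tau+\sum\Delta\tau_i\,(\partial_{p_i}V)^\tau
+\sum q_{ij}q_{i'j}(\partial_{p_i}\partial_{p_{i'}}V)^\tau,\\
L(cV^\tau)&=cL(V^\tau)+2\sum X_jc\,(X_j-\tau_j\partial_y)V^\tau+(\Delta c)V^\tau.
\end{align*}
Now take
$$
U=(Kg)^\tau+\sum q_{ij}(K_{ij}g)^\tau.
$$
Then $U|_{y=0}=g$. Since $\beta\mu_+-p\cdot X=\omega-\frac12$, we also have $\mathcal{N}U=\Op(\lambda^{[k]})g$.

In $LU$, the terms $q_{ij}(C_{ij}Kg)^\tau$ and $q_{ij}(L_pK_{ij}g)^\tau$ cancel. By (\ref{Kest}) and (\ref{subst}), every remaining term is a function of norm $O(e^{2^{k-4}y}\|g\|)$ times a coefficient. That coefficient is a component of $\nabla q$, $q\otimes q$ or $2^{-k}\Delta q$, up to a bounded factor. Hence, by (\ref{qest}),
\begin{equation}\label{LU}
\|LU(\cdot,y)\|\lesssim\eps2^{k(1/2-\delta)}e^{2^{k-4}y}\|g\|.
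\end{equation}

\textbf{Step 2: Green's formula.} Let $f$ be smooth, and let $\Gamma$ be its harmonic extension to $\Omega$. Apply Green's formula to $\Gamma$ and to the difference between $U$ and the harmonic extension of $g$. This difference vanishes on $\partial\Omega$. There is no contribution from $y=-\infty$, because the flux carries a factor $e^y$. We obtain
$$
\int_{\Sp}\rho^2\big(\mathcal{N}U-D[\zeta_k]g\big)f\,d\mu=\int_{-\infty}^0\int_{\Sp}\rho\,e^y\,(LU)\,\Gamma\,d\mu\,dy.
$$
By Dirichlet's principle, $\int_{-\infty}^0e^y\|\partial_y\Gamma\|^2dy\lesssim\int_\Omega|\bar\nabla\Gamma|^2\lesssim\|f\|_{1/2}^2$. The Cauchy-Schwarz inequality then yields
$$
e^{y/2}\|\Gamma(\cdot,y)\|\lesssim\|f\|+|y|^{1/2}\|f\|_{1/2}.
$$
With (\ref{LU}), the double integral is bounded by a constant times
$$
\eps2^{-k(1/2+\delta)}\|g\|\big(\|f\|+2^{-k/2}\|f\|_{1/2}\big)\simeq\eps2^{-k(1/2+\delta)}\|g\|\,\|f\|_{k,1/2}.
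$$
Replace $f$ by $\rho^{-2}f$ and conclude by duality.
\end{proof}

\subsection{Concluding the Proof of Theorem \ref{Thm1}}
Expand the bracket in (\ref{lambda}) in powers of $p$. This separates the variables:
$$
\lambda(x,l)=l+\sum_nc_n(x)\varsigma_n(l),\qquad\|\varsigma_n(l)\|\le l^{d_n}.
$$
The multipliers $\varsigma_n$ do not depend on $\zeta$. The terms with $d_n=1$ have coefficients $c_n$ proportional to $\rho^{-1}-1$ or to $\rho^{-1}\tau^\alpha$ with $\alpha\ne0$. The terms with $d_n=0$ have coefficients proportional to $\rho^{-1}q_{ij}\tau^\alpha$. By Cauchy's estimates, the constants of proportionality are $O(C^{|\alpha|})$.

Let $c_n^{[k]}$ be the coefficients computed from $\zeta_k$. Since $\eps$ is small, (F1) and summation of geometric series give
$$
\sum_n\|c_n\|_{s-3/2+d_n}\lesssim\eps,\qquad
\sum_n2^{kd_n}\|c_n-c_n^{[k]}\|_a\lesssim\sum_{d=0,1}2^{kd}\|\zeta-\zeta_k\|_{a+2-d}\lesssim\eps2^{-k(1/2+\delta)}.
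$$
Let $g$ be as in Lemma \ref{Layer}. Then $P_jg=0$ unless $|j-k|\le5$. For these $j$, the first bound gives $\sum_n2^{kd_n}\|c_n-S_{j-10}c_n\|_a\lesssim\eps2^{-k(1/2+\delta)}$. Therefore
\begin{equation}\label{cmp}
\|T_\lambda g-\Op(\lambda^{[k]})g\|
=\Big\|\sum_{j,n}\big(S_{j-10}c_n-c_n^{[k]}\big)\varsigma_nP_jg\Big\|
\lesssim\eps2^{-k(1/2+\delta)}\|g\|.
\end{equation}
Moreover $T_\lambda-D[0]=\sum_nT_{c_n}\varsigma_n$. So (\ref{paraprod}) gives the operator bound stated in Theorem \ref{Thm1}, as well as
\begin{equation}\label{crude}
\|(T_\lambda-D[0])g\|_{k,N}\lesssim\eps2^k\|g\|.
\end{equation}

By (F4), the function $w_k$ is an admissible choice of $g$ when $k\ge1$, and $\|w_k\|\lesssim2^{-ks}\eps$. The function $w_0$ is constant, so both $D[\zeta_0]$ and $T_\lambda$ annihilate it. Hence the sequence $D[\zeta_k]w_k-T_\lambda w_k$ is negligible. The first required bound comes from Lemma \ref{Layer} and (\ref{cmp}), and the second from (\ref{Dk}) and (\ref{crude}). Since $\sum_kw_k$ converges in $H^s$, Proposition \ref{Good} gives
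$$
D[\zeta]\phi\equiv T_\lambda(\phi-T_\fb\zeta)-T_\fv\cdot\nabla\zeta.
$$
This proves Theorem \ref{Thm1}.\qed

\section{Para-differential Form of the System}\label{S5}
We return to (\ref{Ham}) and prove Theorem \ref{Thm2}. Define
\begin{equation}\label{M}
M(u)=Q+\sum_{j,k\ge0}P_j\,A\big(u_{\min(j,k)}\big)\,P_k.
\end{equation}
This expression is symmetric, because each $A(u_k)$ is.

\textbf{Step 1: the operator at rest.} The quadratic part of $\mathbf{H}$ is $\frac12\int_{\Sp}(|\nabla h|^2-2h^2+\phi D[0]\phi)\,d\mu$. So on $\mathcal{E}_l$ we have
$$
A(0)=\mathrm{diag}\left(\frac{(l-1)(l+2)}{(l+\frac12)^2},\ \frac{l}{l+\frac12}\right).
$$
It follows that $M(0)=A(0)+Q$ lies between $\frac12$ and $10$.

\textbf{Step 2: the Lipschitz bound.} For $j\ge k$, Lemma \ref{Rot} gives
$$
\|P_j\big(A(u_k)-A(u'_k)\big)P_k\|_{\mathcal{L}(L^2)}\lesssim_N2^{-N(j-k)}\|u-u'\|_a.
$$
The blocks with $j<k$ are the adjoints of these. Thus the $(j,k)$ block of $M(u)-M(u')$ has norm $O(2^{-N|j-k|}\|u-u'\|_a)$. Taking $N>|\sigma|$ and applying Young's inequality, we get
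\begin{equation}\label{Lip}
\|M(u)-M(u')\|_{\mathcal{L}(H^\sigma)}\lesssim_\sigma\|u-u'\|_a.
\end{equation}

\textbf{Step 3: the remainder.} We have
$$
\sum_kA(u_k)P_ku-(M(u)-Q)u=\sum_jP_j\sum_{k>j}\big(A(u_k)-A(u_j)\big)P_ku.
$$
Since $\|u_k-u_j\|_a\lesssim2^{-j(r-a)}\|u\|_r$, the inner sum has $L^2$ norm at most $C2^{-j(r-a)}\|u\|_r\sum_{k>j}\|P_ku\|$. By Young's inequality and Lemma \ref{Sum}, the right side is $O(\|u\|_r^2)$ in $H^{2r-a}$. Proposition \ref{Para}(2) now gives
\begin{equation}\label{rem}
\|F(u)-(M(u)-Q)u\|_{2r-a}\lesssim\|u\|_r^2.
\end{equation}
Apply $\J$, and recall that $2r-a-\frac32\ge r+\delta$. This proves Theorem \ref{Thm2}.\qed

\medskip
We record one consequence. The difference in (\ref{rem}) is continuous into $L^2$ and bounded in $H^{2r-a}$, so it is continuous into $H^r$. By (\ref{Lip}), $F$ is therefore continuous from a small ball of $H^r$ to $H^r$.

\section{Energy Estimate and Local Well-posedness}\label{S6}
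\subsection{Energy Estimates}
Constants in this section may depend on $T$, but never on the truncation parameter $n$.

\begin{lemma}\label{Lin}
There is $\eps_0>0$ with the following property. Let $u\in C^1([0,T];H^a)$ satisfy $\|u\|_a\le\eps_0$ and $\|\partial_tu\|_a\le1$. Then the propagator $\mathcal{U}_n(t,t')$ of the linear equation
$$
\partial_tz=\J\Pi_nM(u(t))z,\qquad z=\Pi_nz,
$$
satisfies $\|\mathcal{U}_n(t,t')z\|_\sigma\lesssim\|z\|_\sigma$ for $0\le\sigma\le r+\delta$.
\end{lemma}
\begin{proof}
Fix an integer $N$ with $3N/2\ge r+\delta$. On the range of $\Pi_n$, put $M_n=\Pi_nM(u(t))$ and $B=\J M_n$. The operator $M_n$ is symmetric, and it is $C^1$ in $t$ because only finitely many terms of (\ref{M}) contribute. By (\ref{Lip}), it is within $O(\eps_0)$ of $M(0)$ in $\mathcal{L}(H^\sigma)$ for $0\le\sigma\le3N/2$, and $\partial_tM_n$ is bounded there. For small $\eps_0$, it follows that
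$$
\langle M_nz,z\rangle\simeq\|z\|^2,\qquad
\|B^Nz\|\simeq\|z\|_{3N/2},\qquad
\|(\partial_tB^N)z\|\lesssim\|z\|_{3N/2}.
$$
If $\partial_tz=Bz$, then $z'=B^Nz$ satisfies $\partial_tz'=Bz'+(\partial_tB^N)z$. Since $\J$ is skew-adjoint, $\langle M_nz',Bz'\rangle=0$. Hence
$$
\frac{d}{dt}\langle M_nz',z'\rangle
=\langle(\partial_tM_n)z',z'\rangle+2\langle M_nz',(\partial_tB^N)z\rangle
=O\big(\langle M_nz',z'\rangle\big).
$$
Gr\"onwall's inequality bounds $\mathcal{U}_n$ on $H^{3N/2}$. The same computation with $N=0$ bounds it on $L^2$. Interpolation gives the result.
\end{proof}

Now fix $\eps_1>0$ so small that $\|u\|_r\le\eps_1$ implies
$$
u\in\fB,\qquad\|u\|_a\le\eps_0,\qquad\|\J F(u)\|_a\le1,\qquad A(u)+Q\ge\tfrac14.
$$
The third condition can be met by Proposition \ref{Para}(1), since $a+\frac32\le r$. This is where $s>3$ is essential.

\begin{lemma}\label{Diff}
Let $u,u'\in C([0,T];H^r)\cap C^1([0,T];H^a)$ have $H^r$ norms at most $\eps_1$, and time derivatives of $H^a$ norm at most $1$. If $\partial_tu=\J F(u)+e$ and $\partial_tu'=\J F(u')+e'$, then
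$$
\sup_t\|u-u'\|\lesssim\|u(0)-u'(0)\|+\sup_t\|e-e'\|.
$$
\end{lemma}
\begin{proof}
Put $z=u-u'$ and $\bar M=Q+\int_0^1A(u'+\theta z)\,d\theta$. This operator is self-adjoint and at least $\frac14$, and both $\bar M$ and $\partial_t\bar M$ are bounded on $L^2$. Also $\bar Mz=F(u)-F(u')+Qz$ belongs to $H^r$, so $\langle\bar Mz,\J\bar Mz\rangle=0$. Since $\partial_tz=\J\bar Mz-\J Qz+e-e'$, we get
$$
\frac{d}{dt}\langle\bar Mz,z\rangle=\langle(\partial_t\bar M)z,z\rangle+2\langle\bar Mz,e-e'-\J Qz\rangle
\lesssim\|z\|^2+\|e-e'\|^2.
$$
Apply Gr\"onwall's inequality.
\end{proof}

\subsection{Galerkin Argument}
We now prove Theorem \ref{Thm3}. Let $u^{\mathrm{in}}\in H^r$ be the initial value. Solve the ordinary differential equation
$$
\partial_tu^n=\Pi_n\J F(u^n),\qquad u^n(0)=\Pi_nu^{\mathrm{in}}.
$$

\textbf{Uniform bounds.} As long as $\|u^n\|_r\le\eps_1$, Lemma \ref{Lin} applies with $u=u^n$. By Theorem \ref{Thm2},
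\begin{equation}\label{Duh}
u^n(t)=\mathcal{U}_n(t,0)\Pi_nu^{\mathrm{in}}+\int_0^t\mathcal{U}_n(t,t')\Pi_n\big(f_2(u^n)-\J Qu^n\big)(t')\,dt'.
\end{equation}
The integrand is $O(\|u^n(t')\|_r)$ in $H^{r+\delta}$. Gr\"onwall's inequality gives $\|u^n(t)\|_r\le C\|u^{\mathrm{in}}\|_r$. If $C\|u^{\mathrm{in}}\|_r\le\eps_1/2$, then $u^n$ exists on $[0,T]$ and has norm at most $\eps_1/2$ there.

The same formula controls the high frequencies. For $m\ge1$, split $u^{\mathrm{in}}=(I-\Pi_m)u^{\mathrm{in}}+\Pi_mu^{\mathrm{in}}$ in (\ref{Duh}). The second piece and the integral together contribute $O(m^\delta)$ in $H^{r+\delta}$. Hence
\begin{equation}\label{tail}
\sup_{n,t}\|(I-\Pi_{m^2})u^n(t)\|_r\lesssim\|(I-\Pi_m)u^{\mathrm{in}}\|_r+m^{-\delta}.
\end{equation}

\textbf{Existence.} The function $u^n$ solves (\ref{Ham}) up to the error $(\Pi_n-I)\J F(u^n)$, which is $O(n^{3/2-r})$ in $L^2$. By Lemma \ref{Diff}, the sequence $(u^n)$ is Cauchy in $C([0,T];L^2)$. By (\ref{tail}), it converges in $C([0,T];H^r)$. Since $F$ is continuous on $H^r$, the limit $u$ solves (\ref{Ham}) and belongs to $C^1([0,T];H^{r-3/2})$. By (\ref{u}) and (F1), the corresponding pair $(\zeta,\phi)$ solves (\ref{EQ}) in the stated class.

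\textbf{Uniqueness.} Take any other solution in this class with the same data. The set of times $t$ such that the two solutions agree on $[0,t]$ is closed. At such a time both have norm at most $\eps_1/2$, so both have norm at most $\eps_1$ for a little longer. By Lemma \ref{Diff}, the set is also open. It is therefore all of $[0,T]$.

\textbf{Continuous dependence.} If a sequence of data converges in $H^r$, then Lemma \ref{Diff} shows that the solutions converge in $C([0,T];L^2)$. The bound (\ref{tail}) passes to the limit $n\to\infty$, and its right side tends to $0$ as $m\to\infty$, uniformly along the sequence. So the solutions converge in $C([0,T];H^r)$. This proves Theorem \ref{Thm3}.\qed

\begin{thebibliography}{BJL26}
\bibitem[ABZ11]{ABZ} T. Alazard, N. Burq, C. Zuily, On the water-wave equations with surface tension, \emph{Duke Math. J.} 158 (2011), 413--499.
\bibitem[AM09]{AM} T. Alazard, G. M\'etivier, Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves, \emph{Comm. Partial Differential Equations} 34 (2009), 1632--1704.
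\bibitem[Ali89]{Ali} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989), 173--230.
\bibitem[BJL24]{BJL1} P. Baldi, V. Julin, D. A. La Manna, Liquid drop with capillarity and rotating traveling waves, arXiv:2408.02333.
\bibitem[BJL26]{BJL2} P. Baldi, V. Julin, D. A. La Manna, On the Dirichlet-Neumann operator for nearly spherical domains, arXiv:2603.27865.
\bibitem[BG98]{BG} K. Beyer, M. G\"unther, On the Cauchy problem for a capillary drop. Part I: irrotational motion, \emph{Math. Methods Appl. Sci.} 21 (1998), 1149--1183.
\bibitem[CS07]{CS} D. Coutand, S. Shkoller, Well-posedness of the free-surface incompressible Euler equations with or without surface tension, \emph{J. Amer. Math. Soc.} 20 (2007), 829--930.
\bibitem[GP97]{GP} M. G\"unther, G. Prokert, Existence results for the quasistationary motion of a free capillary liquid drop, \emph{Z. Anal. Anwend.} 16 (1997), 311--348.
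\bibitem[JK95]{JK} D. Jerison, C. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.
\bibitem[Kat70]{Kato} T. Kato, Linear evolution equations of ``hyperbolic'' type, \emph{J. Fac. Sci. Univ. Tokyo} 17 (1970), 241--258.
\bibitem[Lan05]{Lan} D. Lannes, Well-posedness of the water-waves equations, \emph{J. Amer. Math. Soc.} 18 (2005), 605--654.
\bibitem[Mey81]{Mey} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \emph{Rend. Circ. Mat. Palermo} (2), suppl. 1 (1981), 1--20.
\bibitem[Pro99]{Pro} G. Prokert, On evolution equations for moving domains, \emph{Z. Anal. Anwend.} 18 (1999), 67--95.
\bibitem[Sha23a]{Shao} C. Shao, Para-differential calculus on compact Lie groups and spherical capillary water waves, arXiv:2304.10519.
\bibitem[Sha23b]{ShaoT} C. Shao, Toolbox of para-differential calculus on compact Lie groups, arXiv:2310.06806.
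\bibitem[Sha26]{ShaoC} C. Shao, On the Cauchy problem of spherical capillary water waves, \emph{Forum Math.} 38 (2026); arXiv:2310.07113.
\bibitem[SZ26]{SZ} J. Shatah, C. Zeng, Invariant manifolds for capillary waves and a class of quasilinear PDEs, arXiv:2602.17844.
\bibitem[Tay11]{Tay} M. E. Taylor, \emph{Partial Differential Equations I--III}, 2nd ed., Springer, 2011.
\bibitem[Zak68]{Zak} V. E. Zakharov, Stability of periodic waves of finite amplitude on the surface of a deep fluid, \emph{J. Appl. Mech. Tech. Phys.} 9 (1968), 190--194.
\end{thebibliography}

\end{document}
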